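\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}

\title{\Large\bf The canonical $8$-form of $\Spin(9)$-structures\\
and of even Clifford structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical $8$-form of a $\Spin(9)$-structure is written as a
combination of the fourth powers of its $120$ local K\"ahler forms,
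and all of its expressions as an invariant polynomial in these forms are
determined. A conjecture of Castrill\'on L\'opez, Gadea and Mykytyuk
follows. Their formula for the $8$-form is then shown to determine
every even Clifford structure of rank at least $5$ in dimension greater
than $8$. Finally, a $\Spin(9)$-structure whose canonical form is closed
is proved to be parallel.
\end{abstract}

\section{Introduction and Preliminaries}

The group $\Spin(9)\subset\SO(16)$ is the holonomy group of the two
Cayley planes. Up to a factor it fixes exactly one $8$-form on $\R^{16}$
(Brown and Gray \cite{BG}), the octonionic counterpart of the K\"ahler
and Kraines forms.

Following Friedrich \cite{Fri}, we regard a $\Spin(9)$-structure on a
Riemannian manifold $(M^{16},g)$ as a subbundle
$\nu^9\subset\mathrm{End}(TM)$ with local bases $I_0,\dots,I_8$ of
anticommuting symmetric involutions. Changing the sign of $I_0$ if
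necessary, we assume that $I_0I_1\cdots I_8=\Id$. For a skew-symmetric
endomorphism $X$ put $\omega_X(u,v)=g(u,Xv)$. For distinct indices,
$I_{ij}=I_iI_j$ and $I_{ijk}=I_iI_jI_k$ are orthogonal complex
structures, with K\"ahler forms
\[
\omega_{ij}=\omega_{I_{ij}},\qquad \sigma_{ijk}=\omega_{I_{ijk}}.
\]
These symbols stand for zero when an index is repeated. The $36+84=120$
forms with increasing indices are a local basis of $\Lambda^2M$. We omit
the sign $\wedge$ between forms of even degree.

The first expressions of the invariant $8$-form were integrals
(\cite{BG}, Berger \cite{Ber}). Castrill\'on L\'opez, Gadea and Mykytyuk
\cite[Th.~1.1]{CGM} proved that it is given by
\begin{equation}\label{Om}
\Omega=\tr\omega^4=\sum_{i,j,k,l}\omega_{ij}\omega_{jk}\omega_{kl}\omega_{li},
\end{equation}
a polynomial with $666$ distinct monomials. They also conjectured
\cite[\S2.3]{CGM} an expression in the $\sigma_{ijk}$ alone. Later,
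Parton and Piccinni \cite{PP} obtained the form as the fourth coefficient
of the characteristic polynomial of $(\omega_{ij})$, which is equivalent
to \eqref{Om} by \cite{CGM2}. Kotrbat\'y \cite{Kot} gave a formula in
terms of octonion-valued $1$-forms.

Our first result gives a formula without mixed terms, like those of the
K\"ahler and Kraines forms, and evaluates every invariant quartic
polynomial in the $120$ forms. Let $e_0,\dots,e_8$ be the standard basis
of $\R^9$ and let $\R^8=e_8^\perp$.

\begin{theorem}\label{A}
On a manifold with a $\Spin(9)$-structure the following hold.

\smallskip\noindent
{\rm(a)} The canonical form is
\[
\Omega=45\sum_{i<j}\omega_{ij}^4-15\sum_{i<j<k}\sigma_{ijk}^4,
\]
and the $120$ fourth powers are linearly independent.

\smallskip\noindent
{\rm(b)} Let $P(x,y)$ be any $\SO(9)$-invariant homogeneous quartic
polynomial on $\Lambda^2\R^9\oplus\Lambda^3\R^9$. Define
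$\alpha,\beta,\gamma\in\R$ by
\[
P(x,x\wedge e_8)=\alpha(\tr x^2)^2+\beta\tr x^4+\gamma\Pf x,
\qquad x\in\Lambda^2\R^8=\mathfrak{so}(8).
\]
Then $P(\omega,\sigma)=(\beta+\gamma/24)\,\Omega$.

\smallskip\noindent
{\rm(c)} The conjecture of {\rm\cite{CGM}} is true:
\[
\Omega=\frac14\sum_{i,j,k,l,p,q}
\sigma_{ijp}\sigma_{ijq}\sigma_{klp}\sigma_{klq}.
\]
\end{theorem}

Formula \eqref{Om} makes sense in a wider setting. An {\it even Clifford
structure of rank $r$} on a Euclidean space $V\ne0$ (Moroianu and
Semmelmann \cite{MS}) is a representation of the even Clifford algebra
$\mathrm{Cl}^0_r$ in which bivectors act by skew-symmetric maps. It is
given by skew-symmetric endomorphisms $J_{ij}=-J_{ji}$,
$1\leqslant i,j\leqslant r$, such that, for distinct indices,
\[
J_{ij}^2=-\Id,\qquad J_{ij}J_{jk}=J_{ik},\qquad
J_{ij}J_{kl}=J_{kl}J_{ij}.
\]
Its automorphism group $\Aut(V)$ consists of the $h\in\mathrm{O}(V)$ such
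that $hJ_{ij}h^{-1}=\sum_{k,l}a_{ki}a_{lj}J_{kl}$ for all $i,j$ and some
$(a_{ij})\in\mathrm{O}(r)$. With $\omega_{ij}=\omega_{J_{ij}}$, the trace
\eqref{Om} is an $\Aut(V)$-invariant $8$-form on $V$.

\begin{theorem}\label{B}
For every even Clifford structure of rank $r\geqslant5$, the form
$\Omega=\tr\omega^4$ is non-zero. If $\dim V>8$, its stabilizer in
$\mathrm{GL}(V)$ is exactly $\Aut(V)$.
\end{theorem}

For $r=9$ and $\dim V=16$ one has $\Aut(V)=\Spin(9)$, and this case is
Theorems 1.1 and 3.1 of \cite{CGM}. Neither bound in the assertion on
the stabilizer can be lowered (Remark \ref{sharp}). Related $8$-forms
were studied for the Rosenfeld planes, of ranks $10$, $12$ and $16$, in
\cite{PP2,Pic}, and related $4$-forms in dimensions $8$ and $16$ in
\cite{PPV,BP}. The identity component of $\Aut(V)$ is described in
\cite{AGH}.

Our last result concerns the exterior derivative of $\Omega$.

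\begin{theorem}\label{C}
Every $\Spin(9)$-structure satisfies the sharp pointwise inequalities
\[
\tfrac1{16}|\nabla\Omega|^2\leqslant|d\Omega|^2\leqslant4|\nabla\Omega|^2.
\]
In particular, $\Omega$ is closed if and only if it is parallel.
\end{theorem}

The last assertion is the analogue of theorems of Fern\'andez \cite{Fer}
for $\Spin(7)$ and of Swann \cite{Swa} for $\mathrm{Sp}(n)\mathrm{Sp}(1)$,
$n\geqslant3$. The closest earlier work is \cite{Fri}, where differential
equations for $\Omega$ are derived from the type of the intrinsic torsion.

The three theorems are proved in \S\S2, 3 and 4, respectively. The first
two rest on one trace formula, with which we begin.

\section{The canonical $8$-form in terms of the $120$ local K\"ahler forms}

\subsection{A trace formula}

Let $V$ be a Euclidean space of dimension $2n$. All complex structures
below are orthogonal. Exterior monomials in an orthonormal coframe are
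taken to be orthonormal. For $Y\in\mathfrak{so}(V)$ and an $8$-form
$\varphi$, put
\[
\lambda_Y(\varphi)=\tfrac1{24}\langle\varphi,\omega_Y^4\rangle .
\]
We use the classical Pfaffian identity
\begin{equation}\label{pf}
\sum_k\frac{t^k}{k!^2}\langle\omega_X^k,\omega_Y^k\rangle
=\det(\Id-tXY)^{1/2},\qquad X,Y\in\mathfrak{so}(V).
\end{equation}
To verify it, note that both sides are unchanged under
$(X,Y)\mapsto(hXh^T,h^{-T}Yh^{-1})$ for $h\in\mathrm{GL}(2n,\mathbb C)$.
A generic pair $(X,Y^{-1})$ of complex alternating forms splits
simultaneously into $2\times2$ blocks. If the blocks of $X$ and $Y$ have
entries $\pm x_a$ and $\pm y_a$, both sides equal $\prod_a(1+tx_ay_a)$.

Write $[A_1\dots A_k]=\frac12\tr\bigl((-A_1Y)\cdots(-A_kY)\bigr)$.
Expressing the coefficient of $t^4$ in \eqref{pf} by Newton's formula and
polarizing in $X$, we get
\begin{equation}\label{cyc}
\lambda_Y(\omega_{A_1}\omega_{A_2}\omega_{A_3}\omega_{A_4})
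=\sum_{\pi\in S_4}\operatorname{sgn}\pi
\prod_{\text{cycles }(i_1\dots i_k)\text{ of }\pi}[A_{i_1}\dots A_{i_k}].
\end{equation}

\begin{lemma}\label{mono}
Let $Y$ be a complex structure. Suppose that each of the complex
structures $A,B,C,D$ below commutes or anticommutes with $Y$. Write
$YA=\ep_AAY$ and $m_A=-\frac12\tr AY$, and similarly for the others. Then
\begin{equation}\label{m1}
\lambda_Y(\omega_A^4)=3n(n-2)+m_A^2(m_A^2-6n+8).
\end{equation}
If $AB=-BA$, then
\begin{equation}\label{m2}
\lambda_Y(\omega_A^2\omega_B^2)=n(n-4)\ep_A\ep_B+2n+(n-4)(m_A^2+m_B^2).
\end{equation}
If $(A,B,C,D)=(J_{ij},J_{jk},J_{kl},J_{li})$, for four distinct indices
and an even Clifford structure of rank at least $5$, then
\begin{equation}\label{m3}
\begin{split}
\lambda_Y(\omega_A\omega_B\omega_C\omega_D)
={}&2n(\ep_B\ep_C+\ep_C\ep_D-\ep_B\ep_D)\\
&+2(m_A^2+m_B^2+m_C^2+m_D^2).
\end{split}
\end{equation}
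\end{lemma}

\begin{proof}
Since $AYBY=-\ep_BAB$, we have $[A]=m_A$ and
\begin{gather*}
[AB]=-\tfrac12\ep_B\tr AB,\qquad [ABC]=\tfrac12\ep_B\tr ABCY,\\
[ABCD]=\tfrac12\ep_B\ep_D\tr ABCD.
\end{gather*}
An operator which anticommutes with an invertible one is traceless. So if
$m_A\ne0$, then $\ep_B=1$ when $B$ commutes with $A$, and $\ep_B=-1$ when
$B$ anticommutes with $A$. In particular $m_Am_B=0$ in the latter case.

We list the contributions to \eqref{cyc} of the identity, the
transpositions, the double transpositions, the $3$-cycles and the
$4$-cycles, in this order. For \eqref{m1} they are
\[
m_A^4,\qquad -6nm_A^2,\qquad 3n^2,\qquad 8m_A^2,\qquad -6n.
\]
For \eqref{m2} we have $[AB]=0$, $[ABB]=-m_A$, $[AABB]=n\ep_A\ep_B$ and
$[ABAB]=-n$, so they are
\[
0,\quad n(m_A^2+m_B^2),\quad n^2\ep_A\ep_B,\quad -4(m_A^2+m_B^2),\quad
-4n\ep_A\ep_B+2n.
\]

For \eqref{m3}, all brackets of length two vanish. For commuting pairs
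this is because $J_{ij}J_{kl}$ anticommutes with $J_{ip}$, where $p$ is a
fifth index. Hence the first three contributions are zero. From
$ABC=CBA=-D$ we get $[ABC]=[CBA]=m_D$, so by cyclic symmetry the
$3$-cycles give $2(m_A^2+\dots+m_D^2)$. Finally $ABCD=\Id$, whence
\begin{gather*}
[ABCD]=[ADCB]=n\ep_B\ep_D,\qquad [ABDC]=[ACDB]=-n\ep_B\ep_C,\\
[ACBD]=[ADBC]=-n\ep_C\ep_D.
\end{gather*}
This proves \eqref{m3}.
\end{proof}

We also need the expansion of $\tr x^4$ for a skew-symmetric $r\times r$
matrix with commuting entries:
\begin{equation}\label{exp}
\tr x^4=2\sum x_{ij}^4+4\sum x_{ij}^2x_{ik}^2
+8\sum x_{ij}x_{jk}x_{kl}x_{li}.
\end{equation}
The sums run over the $\binom r2$ edges, the $3\binom r3$ unordered pairs
of adjacent edges, and the $3\binom r4$ cycles of length four of the
complete graph on $r$ vertices.

\subsection{Proof of Theorem \ref{A}}

We work in a tangent space $V=\R^{16}$. By conjugation, $\Spin(9)$ acts
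on the span of the $I_i$ as $\SO(9)$. So every form $P(\omega,\sigma)$ as
in (b), including $\Omega$, is $\Spin(9)$-invariant and independent of
the basis $I_i$.

\medskip
{\it Restriction to an octonionic line.}
As in \cite{CGM}, we restrict forms to an eigenspace of $I_8$. Let
$U=\ker(I_8-\Id)$, of dimension $8$. For $i,j,k\leqslant7$ we have
\begin{equation}\label{res}
\omega_{i8}|_U=0,\qquad \sigma_{ijk}|_U=0,\qquad
\sigma_{ij8}|_U=\omega_{ij}|_U.
\end{equation}
Put $\vol=\frac1{24}\omega_{01}^4|_U$ and define a quartic $Q$ on
$\mathfrak{so}(8)$ by
\[
\frac1{24}\Bigl(\sum_{i<j\leqslant7}x_{ij}\omega_{ij}\Bigr)^4\Big|_U
=Q(x)\,\vol .
\]
It is $\SO(8)$-invariant, since $\Spin(8)$ preserves $U$ and $\vol$.

The commuting complex structures $I_{01},I_{23},I_{45},I_{67}$ have
product $\Id$ on $U$. So $U$ is the sum of four subspaces on which
$(I_{23},I_{45},I_{67})=(\delta_2,\delta_3,\delta_4)I_{01}$, for signs
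with $\delta_2\delta_3\delta_4=1$. They are permuted transitively by the
group generated by $I_{24}$ and $I_{26}$, so they are planes. On the
Cartan subalgebra with coordinates
$(t_1,\dots,t_4)=(x_{01},x_{23},x_{45},x_{67})$ we thus have
\[
Q=\prod_{\delta_2\delta_3\delta_4=1}
(t_1+\delta_2t_2+\delta_3t_3+\delta_4t_4)
=2\sum t_a^4-\Bigl(\sum t_a^2\Bigr)^2+8t_1t_2t_3t_4.
\]
Therefore $Q(x)=\tr x^4-\frac14(\tr x^2)^2+8\Pf x$. Comparing
coefficients we find on $U$, for distinct indices at most $7$,
\[
\omega_{ij}^4=24\,\vol,\qquad
\omega_{ij}^2\omega_{ik}^2=-\omega_{ij}^2\omega_{kl}^2
=\omega_{ij}\omega_{jk}\omega_{kl}\omega_{li}=8\,\vol.
\]
Also, each of the $105$ signed terms of the Pfaffian of
$\omega'=(\omega_{ij}|_U)_{i,j\leqslant7}$ equals $8\,\vol$. With
\eqref{exp}, this gives
\begin{equation}\label{val}
\begin{aligned}
\Omega|_U=\tr\omega'^4&=(2\cdot28\cdot24+4\cdot168\cdot8+8\cdot210\cdot8)\,\vol
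=20160\,\vol,\\
(\tr\omega'^2)^2&=4\cdot28\,(24+12\cdot8-15\cdot8)\,\vol=0,\\
\Pf\omega'&=840\,\vol=\tfrac1{24}\Omega|_U.
\end{aligned}
\end{equation}

\medskip
{\it Proof of {\rm(a)}.}
The $I_i$ generate a group $\Gamma$ of order $512$, whose elements are,
up to sign, the products of at most four distinct $I_i$. It lies in
$\Spin(9)$, because each $I_i$ is, up to sign, the product of the other
eight. Its elements other than $\pm\Id$ are traceless and have square
$\pm\Id$. Their trace on $\Lambda^8V^*$ is the coefficient of $t^8$ in
$(1\mp t^2)^8$, which is $70$. Hence
\[
\dim(\Lambda^8V^*)^\Gamma
=\frac1{256}\Bigl(\binom{16}8+255\cdot70\Bigr)=120.
\]

Let $\mathcal K$ be the set of the $120$ operators $I_{ij}$, $I_{ijk}$
with increasing indices. The forms $\omega_K^4$, $K\in\mathcal K$, are
$\Gamma$-invariant. For $A,K\in\mathcal K$, formula \eqref{m1} with
$Y=K$, $n=8$ and $m_A=8\delta_{AK}$ reads
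\[
\lambda_K(\omega_A^4)=144+1536\,\delta_{AK}.
\]
This matrix is positive definite, so the $\omega_K^4$ are a basis of
$(\Lambda^8V^*)^\Gamma$.

Now let $\Psi$ be any $\Spin(9)$-invariant $8$-form, and expand it in this
basis. Even permutations of the indices are induced by $\Spin(9)$, and
they are transitive on pairs and on triples. Consequently
\[
\Psi=a\sum_{i<j}\omega_{ij}^4+b\sum_{i<j<k}\sigma_{ijk}^4 .
\]
Take $A=I_{01}$ and $B=I_{02}$. The forms
$\cos t\,\omega_A+\sin t\,\omega_B$ lie in one $\Spin(9)$-orbit, so
$\langle(x\omega_A+y\omega_B)^4,\Psi\rangle$ is a multiple of
$(x^2+y^2)^2$. It follows that $\Psi$ is orthogonal to
$\varphi=6\omega_A^2\omega_B^2-\omega_A^4-\omega_B^4$. By \eqref{m1} and
\eqref{m2},
\[
\lambda_K(\varphi)=192(\ep_A\ep_B-1).
\]
This is $-384$ if $K$ anticommutes with $I_{12}$, and $0$ otherwise. The
first case occurs when exactly one of $1,2$ is an index of $K$, that is,
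for $14$ pairs and $42$ triples. Thus $14a+42b=0$.

In particular, we recover that the invariant $8$-forms are the multiples
of $\Omega$, which is non-zero by \eqref{val}. For $\Psi=\Omega$,
restriction to $U$ gives $28\cdot24\,(a+b)=20160$. Hence $a=45$ and
$b=-15$.

\medskip
{\it Proof of {\rm(b)}.}
The quartic $P(x,x\wedge e_8)$ on $\mathfrak{so}(8)$ is
$\SO(8)$-invariant. So it is a unique combination of $(\tr x^2)^2$,
$\tr x^4$ and $\Pf x$, and $\alpha,\beta,\gamma$ are well defined. By
\eqref{res} and \eqref{val},
\[
P(\omega,\sigma)|_U=P(\omega',\omega'\wedge e_8)
=(\beta+\gamma/24)\,\Omega|_U.
\]
Since $P(\omega,\sigma)$ is a multiple of $\Omega$ and $\Omega|_U\ne0$,
the assertion follows.

\medskip
{\it Proof of {\rm(c)}.}
The polynomial in question is $P=\frac14\sum_{p,q}T_{pq}^2$, where
$T_{pq}=\sum_{i,j}y_{ijp}y_{ijq}$. For $y=x\wedge e_8$ and
$p,q\leqslant7$ we have
\[
T_{pq}=-2(x^2)_{pq},\qquad T_{p8}=0,\qquad T_{88}=-\tr x^2.
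\]
Thus $P=\tr x^4+\frac14(\tr x^2)^2$, and (b) applies with $\beta=1$ and
$\gamma=0$. \qed

\subsection{A corollary to Theorem \ref{A}}

We can now list all the invariant expressions. In the next statement
repeated indices are summed from $0$ to $8$, and $\epsilon$ is the
alternating symbol with $\epsilon_{01\dots8}=1$.

\begin{corollary}
The $\SO(9)$-invariant quartics on $\Lambda^2\R^9\oplus\Lambda^3\R^9$ are
spanned by eleven polynomials. Four of them, namely $|x|^4$,
$|x|^2|y|^2$, $|y|^4$ and $x_{ij}y_{ijp}x_{kl}y_{klp}$, vanish at
$(\omega,\sigma)$. The other seven give
\begin{gather*}
\omega_{ij}\omega_{jk}\omega_{kl}\omega_{li}
=\omega_{ik}\omega_{jl}\sigma_{ijp}\sigma_{klp}=\Omega,\qquad
\omega_{ip}\omega_{iq}\sigma_{jkp}\sigma_{jkq}=2\,\Omega,\\
\sigma_{ijp}\sigma_{jkq}\sigma_{klp}\sigma_{liq}=3\,\Omega,\qquad
\sigma_{ijp}\sigma_{ijq}\sigma_{klp}\sigma_{klq}=4\,\Omega,\\
\epsilon_{i_1\dots i_9}\,\omega_{i_1i_2}\omega_{i_3i_4}\omega_{i_5i_6}
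\sigma_{i_7i_8i_9}=48\,\Omega,\\
\epsilon_{i_1\dots i_9}\,\omega_{i_1i_2}\sigma_{i_3i_4p}\sigma_{i_5i_6p}
\sigma_{i_7i_8i_9}=48\,\Omega.
\end{gather*}
\end{corollary}

\begin{proof}
By Weyl's first fundamental theorem \cite{Wey}, the invariants are spanned
by complete contractions containing $\epsilon$ at most once. Those without
$\epsilon$ correspond to loopless multigraphs with four vertices of
valence $2$ or $3$. Three of these are disconnected. Among the connected
ones, one has valences $(2,2,2,2)$, three have $(2,2,3,3)$, and two have
$(3,3,3,3)$. A contraction with $\epsilon$ has bidegree $(3,1)$ or $(1,3)$
in $(x,y)$. In the second case one pair of indices is contracted directly.
It must join two factors $y$, since otherwise the factor $y\wedge y=0$
appears. This gives the eleven polynomials.

On setting $y=x\wedge e_8$, a term survives only if the index $8$ occurs
once in each factor $y$ and in no factor $x$. The first four polynomials
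become multiples of $(\tr x^2)^2$. The next five have $\gamma=0$ and
$\beta=1,1,2,3,4$, respectively. The last two become
$3\cdot2^4\cdot4!\,\Pf x=1152\Pf x$. Now apply Theorem \ref{A}(b).
\end{proof}

\begin{remark}
Part (a) is an analogue of the expressions of invariant $4$-forms on
$\R^8$ as signed sums of squares of K\"ahler forms (see \cite{BP}).
Relations among the $\omega_{ij}$ and $\sigma_{ijk}$ are known in physics
as Fierz identities for an anticommuting spinor. Those of ten-dimensional
supersymmetry offer another route to (c), which we have not used.
\end{remark}

\section{Even Clifford structures as $G$-structures defined by an $8$-form}

Let $V$, of dimension $2n$, carry an even Clifford structure of rank
$r\geqslant5$. We recall some facts from \cite[Ch.~I, \S\S4--5]{LM}. The
algebra $\mathrm{Cl}^0_r$ has one irreducible real module if $4\nmid r$.
If $4\mid r$ it has two, distinguished by the sign of
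$J_{12}J_{34}\cdots J_{r-1,r}=\pm\Id$, and they are interchanged by
changing the signs of all the $J_{1j}$. As $r\geqslant5$, the dimension of
every module is a multiple of $8$, so $n\geqslant4$.

Call an endomorphism $X\ne0$ {\it homogeneous of type}
$(\ep_1,\dots,\ep_r)\in\{\pm1\}^r$ if
$J_{ij}XJ_{ij}^{-1}=\ep_i\ep_jX$ for all $i\ne j$. The type is defined up
to a common sign. Since $J_{ij}J_{jk}=J_{ik}$, any $X\ne0$ which commutes
or anticommutes with each $J_{ij}$ is homogeneous. The type of $J_{ij}$
has entries $-1$ exactly at $i$ and $j$. These types are distinct for
distinct pairs, because $r\geqslant5$.

Let $G\subset\mathrm{GL}(V)$ be the stabilizer of $\Omega$, with Lie
algebra $\mathfrak g$. The quartic $F(Y)=\lambda_Y(\Omega)$ on
$\mathfrak{so}(V)$ satisfies
\begin{equation}\label{inv}
F(hYh^T)=F(Y),\qquad h\in G,
\end{equation}
because $\omega_{hYh^T}=(h^T)^*\omega_Y$ and $(h^T)^*$ is the adjoint of
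$h^*$. The next lemma shows that $F$ recognizes the operators $J_{ij}$.

\begin{lemma}\label{key}
We have $F(J_{12})>0$. If $n>4$ and $Y$ is a homogeneous complex
structure, then $F(Y)\leqslant F(J_{12})$, with equality if and only if
$Y=\pm J_{ij}$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $Y$ have type $(\ep_i)$. Put $s=|\sum\ep_i|$ and $\rho=r-2$. The
number $-\frac12\tr J_{ij}Y$ vanishes unless $J_{ij}$ has the type of $Y$,
which happens for at most one pair. Let $m$ be this number for that pair,
and let $m=0$ if there is none. Then $|m|\leqslant n$, with equality
exactly when $Y=\pm J_{ij}$.

We insert \eqref{m1}--\eqref{m3} in \eqref{exp}. An edge is adjacent to
$2\rho$ edges and lies on $\rho(\rho-1)$ cycles of length four. Hence
\[
F(Y)=f(s)+2m^2(m^2+c_1),\qquad c_1=(4\rho-6)n+8\rho(\rho-3)+8>0,
\]
where the terms independent of $m$ add up to
\[
f(s)=6n(n-2)\tbinom r2+4\rho n(n-4)E_2+24n\tbinom r3
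+16n\tbinom\rho2E_2-48nE_4.
\]
Here $E_k$ is the $k$th elementary symmetric function of the $\ep_i$, so
\[
2E_2=s^2-r,\qquad 24E_4=s^4-(6r-8)s^2+3r(r-2).
\]
It follows that
\[
f(s)=c_0+2ns^2(c_2-s^2),\qquad c_2=\rho n+2\rho^2+4,
\]
with $c_0$ depending only on $n$ and $r$. For $Y=\pm J_{ij}$ we have
$s=\rho-2$ and $m^2=n^2$.

Since $c_2>2\rho^2$, the function $f$ increases on $[0,\rho]$. This proves
the inequality and its equality case when $s\leqslant\rho-2$. The
remaining values are $s=\rho$ and $s=\rho+2$. For them $m=0$, and
expanding the above expressions gives
\begin{align*}
F(J_{12})-f(\rho)&=2n(n-4)(n+2\rho)(n+2\rho-2),\\
F(J_{12})-f(\rho+2)&=2n(n-4)(n-2)(n+4\rho).
\end{align*}
Both differences are positive for $n>4$. Finally, taking all $\ep_i=1$ in
the formula for $f$, we get for every $n\geqslant4$
\[
F(J_{12})\geqslant f(r)
=6n(n-2)\tbinom r2+12n(n-2)\tbinom r3+48n\tbinom r4>0.\qedhere
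\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{key} shows that $\Omega\ne0$. From now on let $n>4$, so that
$n\geqslant8$. Let $\spin(r)$ be the span of the $J_{ij}$, and let
$\mathfrak c$ be the algebra of skew-symmetric maps commuting with all of
them. Put $\mathfrak a=\spin(r)\oplus\mathfrak c$. Since
$\Aut(V)\subset G$, we have $\mathfrak a\subset\mathfrak g$. Steps 1--4
prove that $\mathfrak g=\mathfrak a$.

\medskip
{\it Step 1. Reduction to at most two irreducible summands.}
Suppose that $V=\bigoplus V_\mu$ is an orthogonal sum of at least three
irreducible modules. The maps acting by a sign on each $V_\mu$ belong to
$G$. So $\mathfrak g$ is spanned by block-diagonal elements and by
elements whose only non-zero blocks are in positions $(\mu,\nu)$ and
$(\nu,\mu)$, for one pair $\mu\ne\nu$.

If $X\in\mathfrak g$ preserves $W=V_\mu\oplus V_\nu$, then $X|_W$
annihilates $\Omega|_W$, which is the form \eqref{Om} of $W$. Granting the
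result for two summands, $X|_W$ is the sum of an element of $\spin(r)$
and a skew-symmetric module map. If $X$ is block-diagonal, the
$\spin(r)$-components of any two of its blocks therefore agree, and
$X\in\mathfrak a$. If $X$ is of the second kind, its diagonal blocks
vanish, so its $\spin(r)$-component is zero and $X\in\mathfrak c$.

In Steps 2--4 we may thus assume that $V$ is irreducible or is a sum
$V_1\oplus V_2$ of two irreducible modules.

\medskip
{\it Step 2. A spanning set for $\mathfrak g$.}
If $V$ is irreducible, let $H$ be the group generated by the $J_{ij}$.
Otherwise add two generators: $\Id\oplus(-\Id)$, and a homogeneous
orthogonal involution $\tau$ interchanging $V_1$ and $V_2$. We take $\tau$
of type $(1,\dots,1)$ if $V_1\cong V_2$, and of type $(-1,1,\dots,1)$ if
not. In all cases $H\subset\Aut(V)$ acts irreducibly on $V$, and its
generators commute up to sign and have square $\pm\Id$.

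A symmetric map commuting with $H$ is scalar. So the $H$-invariant linear
form $Z\mapsto\langle Z\cdot\Omega,\Omega\rangle$ on symmetric maps is a
multiple of the trace. For any $X\in\mathfrak{gl}(V)$ it follows that
\[
|X\cdot\Omega|^2-|X^T\cdot\Omega|^2
=\langle[X^T,X]\cdot\Omega,\Omega\rangle=0.
\]
Thus transposition preserves $\mathfrak g$. Together with the
conjugations by the generators of $H$, it gives a commuting family of
involutions of $\mathfrak g$, whose common eigenvectors span
$\mathfrak g$. Such an eigenvector $X$ is homogeneous, and is symmetric or
skew-symmetric. Its square is symmetric and commutes with $H$. After
scaling, $X$ is therefore a complex structure or a symmetric involution.

\medskip
{\it Step 3. A homogeneous complex structure $X\in\mathfrak g$ lies in
$\mathfrak a$.}
If $X\notin\mathfrak c$, it anticommutes with some $J_{ij}$. For
$h=\exp(\pi X/4)\in G$ we have $hJ_{ij}h^T=XJ_{ij}$, a homogeneous complex
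structure. By \eqref{inv} and Lemma \ref{key}, $X=\pm J_{kl}J_{ij}$ for
some $k\ne l$. As $X$ is skew-symmetric, the two pairs have exactly one
common index. So $X\in\spin(r)$.

\medskip
{\it Step 4. There is no homogeneous symmetric involution
$X\in\mathfrak g$.}
Suppose there is. Since two entries of its type agree, $X$ commutes with
some $J_{ij}$. For any such $J_{ij}$, \eqref{inv} gives
$F(e^{2tX}J_{ij})=F(J_{ij})$ for real $t$, hence for complex $t$. At
$t=\pi\sqrt{-1}/4$ this reads $F(XJ_{ij})=F(J_{ij})$, because $F$ is
quartic. Now $XJ_{ij}$ is a homogeneous complex structure, so by Lemma
\ref{key}
\begin{equation}\label{XJ}
XJ_{ij}=\pm J_{kl}\quad\text{for some }k\ne l.
\end{equation}
As $\Omega\ne0$, we have $X\ne\pm\Id$. After renumbering and a change of
sign, $X=J_{12}J_{34}$. If $r\geqslant6$, we can also apply \eqref{XJ} to
$J_{56}$. Comparing types, we find that $r=8$ and $J_{56}J_{78}=\pm X$.

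Let $U=\ker(X-\Id)$. Its dimension is $n\geqslant8$, since $X$
anticommutes with $J_{15}$. The map $e^{tX}\in G$ multiplies $\Omega|_U$
by $e^{8t}$, so $\Omega|_U=0$. On the other hand, $\omega_{ij}|_U=0$ for
$i\leqslant4<j$. So the matrix $(\omega_{ij}|_U)$ has one non-zero
$4\times4$ block if $r=5$, and two if $r=8$. Each block is self-dual or
anti-self-dual, so its square is scalar. Hence
\[
\Omega|_U=4(\omega_{12}^2+\omega_{13}^2+\omega_{14}^2)^2
+4(\omega_{56}^2+\omega_{57}^2+\omega_{58}^2)^2,
\]
where the second term is absent for $r=5$. Apply \eqref{m1} and \eqref{m2}
in $U$, with $Y=J_{12}|_U$ and with $n/2\geqslant4$ in place of $n$. The
pair $(\ep_A,m_A)$ is $(1,n/2)$ for $J_{12}$, is $(-1,0)$ for $J_{13}$ and
$J_{14}$, and is $(1,0)$ for the other three operators. Every monomial
then has positive $\lambda_Y$. So $\Omega|_U\ne0$, a contradiction.

\medskip
{\it Step 5. The group $G$.}
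Let $V$ again be arbitrary, with $n>4$. The real algebraic group $G$ has
finitely many components, and its Lie algebra $\mathfrak a$ lies in
$\mathfrak{so}(V)$. So $G$ is compact and preserves some scalar product.

The module $V$ has at most two isotypic components. Each is irreducible
under $\mathfrak a$, because a Hermitian matrix over $\R$, $\mathbb C$ or
$\mathbb H$ which commutes with all skew-Hermitian ones is scalar. They
are thus orthogonal for the $G$-invariant product, which on each of them
is a multiple of the given one. If there are two components of equal
dimension, an element of $\Aut(V)$ interchanges them, and the multiples
agree. If their dimensions differ, $G$ preserves each. In all cases
$G\subset\mathrm{O}(V)$.

Let $h\in G$. The simple ideal $h\,\spin(r)h^{-1}$ of $\mathfrak a$ either
equals $\spin(r)$ or lies in $\mathfrak c$. In the second case
$hJ_{12}h^{-1}$ would be a complex structure of type $(1,\dots,1)$ at
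which $F$ equals $F(J_{12})$, contrary to Lemma \ref{key}. So $h$ induces
an automorphism of $\spin(r)$. For $r\ne8$ every such automorphism comes
from $\mathrm{O}(r)$, and $h\in\Aut(V)$.

For $r=8$, an automorphism comes from $\mathrm{O}(8)$ exactly when it
fixes the class of the vector representation. The one induced by $h$ fixes
the class of $V$. If both half-spin representations occur in $V$, we are
done. Otherwise $V=\R^8\otimes\R^k$ and
$\spin(8)=\mathfrak{so}(8)\otimes\Id$. Then $h=h_1\otimes h_2$ with
$h_1\in\mathrm{O}(8)$ and $h_2\in\mathrm{O}(k)$. As
$\Id\otimes h_2\in\Aut(V)$, the map $h_1$ preserves the form \eqref{Om} of
$\R^8$, which is a volume form by Lemma \ref{key}. So $h_1\in\SO(8)$, the
automorphism is inner, and $h\in\Aut(V)$.
\end{proof}

\begin{corollary}
Let $r\geqslant5$ and $\dim V>8$. An $\Aut(V)$-structure on a manifold is
equivalent to an $8$-form which is linearly isomorphic to $\Omega$ at each
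point. In particular, such a form determines the metric and the bundle
spanned by the $J_{ij}$.
\end{corollary}

\begin{remark}\label{sharp}
If $r\geqslant5$ and $\dim V=8$, then $\Omega$ is a volume form and
$G=\mathrm{SL}(V)$. If $r=4$, the eigenspaces $V_\pm$ of $J_{12}J_{34}$
are quaternionic, with Kraines forms $\Theta_\pm$. Splitting
$(\omega_{ij})$ into its self-dual and anti-self-dual parts gives
$\Omega=4(\Theta_+^2+6\Theta_+\Theta_-+\Theta_-^2)$. When $\dim V_+=4$
this is fixed by $\mathrm{SL}(V_+)$, however large $V_-$ is. So both
bounds in Theorem \ref{B} are needed. Moreover, no form of lower degree
can serve in all cases, since $\Spin(9)$ fixes no non-zero form of degree
$1,\dots,7$ on $\R^{16}$ \cite{BG}.
\end{remark}

\section{The exterior derivative of the canonical $8$-form}

We return to $\Spin(9)$-structures. Let $V$ be a tangent space, identified
with its dual, and let $\mathfrak{gl}(V)$ act on $\Lambda V$ by
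derivations. On endomorphisms we use $\langle A,B\rangle=\tr A^TB$. Then
$\mathfrak{so}(V)=\mathfrak h\oplus\mathfrak m$, where
$\mathfrak h=\spin(9)$ and the irreducible module
$\mathfrak m\cong\Lambda^3\R^9$ is spanned by the $I_S=I_{ijk}$,
$S=\{i<j<k\}$. Up to a sign convention, the intrinsic torsion
$\xi\in V^*\otimes\mathfrak m$ is defined by $\nabla_u\Omega=\xi_u\Omega$.

\begin{proof}[Proof of Theorem \ref{C}]
The Hodge operator preserves the line of invariant $8$-forms, so we may
orient $M$ so that $*\Omega=\Omega$. Then $|d\Omega|=|\delta\Omega|$. By
Schur's lemma and Theorem \ref{B}, there is a $\kappa>0$ with
$\langle A\Omega,B\Omega\rangle=\kappa\langle A,B\rangle$ for
$A,B\in\mathfrak m$.

For $A,B\in\mathfrak m$ and $C\in\mathfrak{gl}(V)$ put
$t(A,C,B)=\langle A\Omega,C(B\Omega)\rangle$. We claim that
\begin{equation}\label{t}
\begin{gathered}
t(A,C,B)=\kappa\langle C,R(A,B)\rangle,\\
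R(A,B)=\tfrac12\langle A,B\rangle\Id+[B,A]_{\mathfrak h}
+\tfrac12[B,A]_{\mathfrak m}.
\end{gathered}
\end{equation}
For $C=\Id$ both sides equal $8\kappa\langle A,B\rangle$. A traceless
symmetric $C$ anticommutes with $*$, while $A\Omega$ and $B\Omega$ are
self-dual, so both sides vanish. For $C\in\mathfrak h$ we have
$C(B\Omega)=[C,B]\Omega$, and
$\langle A,[C,B]\rangle=\langle C,[B,A]\rangle$. Finally, for
$C\in\mathfrak m$,
\[
t(A,C,B)=-t(B,C,A),\qquad
t(A,C,B)-t(A,B,C)=\kappa\langle A,[C,B]\rangle.
\]
The trilinear form $\frac\kappa2\langle A,[C,B]\rangle$ on $\mathfrak m$
satisfies the same two identities. The difference is skew-symmetric in one
pair of arguments and symmetric in another, so it is zero. This proves
\eqref{t}.

Write $\xi_u=\sum_S\langle u,u_S\rangle I_S$ and $u_S=I_Sw_S$, with
$w_S\in V$. Then
\[
|\nabla\Omega|^2=16\kappa\sum_S|w_S|^2,\qquad
\delta\Omega=-\sum_S\iota_{u_S}(I_S\Omega).
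\]
The operator $u\wedge\iota_v$ is the derivation induced by $uv^T$. So
\eqref{t} gives
\[
|\delta\Omega|^2=\kappa\sum_{S,T}
\bigl\langle I_Sw_S,\,R(I_S,I_T)I_Tw_T\bigr\rangle .
\]
We have $R(I_S,I_S)=8\,\Id$. If $|S\cap T|=1$, then $I_S$ and $I_T$
commute and $R(I_S,I_T)=0$. If $|S\cap T|$ is $2$ or $0$, they
anticommute, so $I_TI_SI_T=I_S$. The bracket $[I_T,I_S]=2I_TI_S$ then lies
in $\mathfrak h$ or in $\mathfrak m$, respectively. Therefore
\[
|d\Omega|^2=\kappa\sum_{S,T}L_{ST}\langle w_S,w_T\rangle,\qquad
L=8\,\Id+2L'+L'',
\]
where $L'$ and $L''$ are the adjacency matrices of the Johnson graph
($|S\cap T|=2$) and of the Kneser graph ($S\cap T=\emptyset$) on the
triples of a nine-element set.

These two matrices have common eigenspaces of dimensions
$\binom9j-\binom9{j-1}$, $j=0,\dots,3$, with respective eigenvalues
$(3-j)(6-j)-j$ and $(-1)^j\binom{6-j}{3-j}$ (see \cite[Ch.~6]{GM}). Hence
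$L$ has the eigenvalues
\[
64,\quad16,\quad16,\quad1,
\]
on spaces of dimensions $1$, $8$, $27$ and $48$. The inequalities follow.
They are sharp because every $\xi\in V^*\otimes\mathfrak m$ is the
intrinsic torsion at the origin of the structure
$u\mapsto\exp(\xi_u)\Omega$ on the Euclidean space $V$.
\end{proof}

A complete, simply connected manifold with holonomy contained in
$\Spin(9)$ is flat or homothetic to one of the Cayley planes
\cite{Ale,BG}. Theorems \ref{B} and \ref{C} thus give the following.

\begin{corollary}
Let a connected, simply connected $16$-manifold carry a closed $8$-form
which is linearly isomorphic to $\Omega$ at each point. If the metric
determined by this form is complete, then the manifold is homothetic to
$\R^{16}$, $\mathbb O\mathrm P(2)$ or $\mathbb O\mathrm H(2)$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{C} uses the self-duality of $\Omega$. We have
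not determined whether closedness implies parallelism for the other
structures of Theorem \ref{B}.
\end{remark}

\end{document}
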